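# Load balancing on related machines in time 2^{O(√(1/ε) log(1/ε))}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein and Levin gave efficient approximation schemes for minimizing $\sum_i C_i^p$ ($p>1$) and for maximizing $\sum_i C_i^p$ ($0<p<1$) on uniformly related machines. Their time bound is doubly exponential in a power of $1/\varepsilon$. We give schemes for both problems that run in time $2^{O(\sqrt{1/\varepsilon}\log(1/\varepsilon))}+|I|^{O(1)}$. When $p>1$ is part of the input, we approximate the $\ell_p$ norm in time $2^{\tilde O(\min\{\sqrt{p/\varepsilon},\,1/\varepsilon\})}+|I|^{O(1)}$. Under the Exponential Time Hypothesis (ETH), the powers of $1/\varepsilon$ in these exponents are optimal.

## 1. Introduction

An instance $I$ has $n$ jobs with rational sizes $w_j>0$ and $m$ machines with rational speeds $s_i>0$. A schedule partitions the jobs into sets $S_1,\dots,S_m$. Write $w(A)=\sum_{j\in A}w_j$. Machine $i$ has *load* $W_i=w(S_i)$ and completion time $C_i=W_i/s_i$. Put

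$$f_i(v)=(v/s_i)^p,\qquad F=\sum_i f_i(W_i)=\sum_i C_i^p,\qquad \Phi=F^{1/p}.$$

We minimize if $p>1$ and maximize if $0<p<1$. The words "better" and "worse" refer to this direction. The optimal values are $F^*$ and $\Phi^*$. Throughout, $0<\varepsilon\le1/2$ and finite values of $p$ are rational.

### Previous results

**Related machines.** Epstein and Levin [EL] gave the first efficient polynomial time approximation schemes for both problems, for fixed $p$. Kones and Levin [KL] gave a more general scheme that covers $p>1$. Both solve programs with exponentially many integer variables, so their bounds are doubly exponential in a power of $1/\varepsilon$. I know of no faster published scheme for these objectives on related machines.

**Identical machines.** Jansen, Klein and Verschae [JKV] obtained the dependence $2^{\tilde O(1/\varepsilon)}$. For fixed $p>1$, Chen, Tao and Verschae [CTV] improved it to $2^{\tilde O(\sqrt{1/\varepsilon})}$. They showed that ETH excludes $2^{O(\varepsilon^{-1/2+\delta})}$ for every $\delta>0$. They also asked for either a subexponential lower bound or an FPTAS when $m=\Theta(\varepsilon^{-\theta})$ and $\theta\in(1/2,1]$.

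**Makespan ($p=\infty$).** The best dependence is $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}$, due to Jansen [J]. ETH excludes $2^{O(\varepsilon^{-1+\delta})}$ [CJZ].

### New results

**Theorem 1.** Fix $p>0$ with $p\ne1$. There is a deterministic $(1+\varepsilon)$-approximation algorithm for $\sum_i C_i^p$ on related machines with running time

$$2^{O(\sqrt{1/\varepsilon}\,\log(1/\varepsilon))}+|I|^{O(1)}.$$

For $p<1$, a bound subexponential in $1/\varepsilon$ is new even on identical machines. For $p>1$, the bound also sharpens that of [CTV]. Their scheme uses $\Theta(\sqrt{1/\varepsilon}\log(1/\varepsilon))$ size classes, and keeping a counter for each class costs a second logarithm.

**Theorem 2.** Let $p\in(1,\infty]$ be part of the input, and put $\kappa=\min\{\sqrt{p/\varepsilon},1/\varepsilon\}$. The $\ell_p$ norm of the completion times on related machines can be deterministically $(1+\varepsilon)$-approximated in time

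$$2^{O(\kappa\log^2(1/\varepsilon))}+|I|^{O(1)},$$

with absolute constants.

At $p=\infty$, this exponent has one more logarithm than that of [J]. The new content is the range between constant $p$ and the makespan.

**Theorem 3.** Assume ETH. The following hold even on identical machines.

* **(a)** For each fixed $p>0$, $p\ne1$, there is a constant $c$ such that no $(1+\varepsilon)$-approximation runs in time $2^{\varepsilon^{-1/2}\,2^{-c\sqrt{\log(1/\varepsilon)}}}|I|^{O(1)}$.
* **(b)** Fix $\alpha\in(0,1]$ and $\delta>0$. For $p=\lceil\varepsilon^{-\alpha}\rceil$, no $(1+\varepsilon)$-approximation of the $\ell_p$ norm runs in time $2^{O(\varepsilon^{-(1+\alpha)/2+\delta})}|I|^{O(1)}$.
* **(c)** Fix $p>0$ with $p\neq1$, $\theta\in(1/2,1)$ and $\delta>0$. For $m=\lceil\varepsilon^{-\theta}\rceil$, no $(1+\varepsilon)$-approximation runs in time $2^{O(\varepsilon^{-(1-\theta)+\delta})}|I|^{O(1)}$.

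Parts (a) and (b) match Theorems 1 and 2 up to a factor $\varepsilon^{-o(1)}$ in the exponent. For $p>1$, part (a) is a quantitative form of the lower bound in [CTV]. Part (c) answers their question for $\theta<1$.

### Approach

Rounding sizes to relative precision $1/k$ causes an error of order $1/k$. Suppose each job carries a *label* that approximates the marginal cost of its machine. We can then pay for the rounding at that price, and the remaining error has order $1/k^2$. So $k\approx\sqrt{1/\varepsilon}$ suffices.

This seems to require $k^2$ combinations of size and label at each scale, which would cancel the gain. Our main structural result, Lemma 6, shows that only $O(k)$ combinations occur in an optimal schedule. This holds for all *subsets* of the jobs on a machine, and for arbitrary speeds. We can therefore merge labelled jobs scale by scale while keeping only $O(k)$ counters.

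The use of second-order errors for this objective comes from [CTV]. Merging jobs by parity comes from Berndt, Deppert, Jansen and Rohwedder [BDJR], and Jansen [J] represents entire machines by binary merges. The labels and Lemma 6 are the new ingredients.

## 2. Preprocessing

Put $\rho=\min\{p,1\}$ and $q=\max\{p,1\}$. In Sections 2–5, $p$ is finite. Implied constants in those sections are absolute if $p>1$, and may depend on $p$ if $p<1$.

It suffices to approximate $\Phi^*$ within a factor $1+O(\varepsilon)$. We assume that $1/\varepsilon$ is a sufficiently large power of two, and set

$$k=\big\lceil\min\{\sqrt{p/\varepsilon},1/\varepsilon\}\big\rceil\ge12 .$$

Order the machines by nonincreasing speed if $p>1$, and by nondecreasing speed if $p<1$. Scale the speeds so that $s_1=1$. By the rearrangement inequality, some optimal schedule has $W_1\ge\dots\ge W_m$. In particular, we may assume $m\le n$.

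Every optimal schedule satisfies

$$\sum_i W_i^q\le(\Phi^*)^q,\qquad w_{\max}\le\max_i W_i\le\Phi^*\le n^{1/\rho}w_{\max}.\tag{1}$$

For $p>1$, the first inequality follows from $s_i\le1$, and the last from placing all jobs on machine 1. For $p<1$, the first follows from placing all jobs on machine 1, and the last from $s_i\ge1$ and the subadditivity of $v^p$.

**Lemma 4 (repair).** Take any assignment of jobs to the machines. Delete at most $r$ sets of jobs, each lying on one machine and having size at most $V$. Then add jobs of total size at most $rV$ to machine 1. This worsens $\Phi^\rho$ by at most $rV^\rho$.

*Proof.* For $p>1$, deletions do not hurt, and the triangle inequality bounds the effect of the addition by $rV$. For $p<1$, the addition does not hurt, and each deletion loses at most $(V/s_i)^p\le V^p$. ∎

Set aside all jobs smaller than $V_0=(\varepsilon/n)^{\lceil1/\rho\rceil}w_{\max}$, and put them on machine 1 at the end. By Lemma 4 and (1), this loses a factor $1+O(\varepsilon)$.

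Scale the sizes so that $V_0=1/\varepsilon$. Round each size in $[2^a,2^{a+1})$ down to a multiple of $\varepsilon2^a$, which loses another factor $1+O(\varepsilon)$. The sizes are now positive integers bounded by $(n/\varepsilon)^{O(1)}$, and the number of distinct sizes is

$$d=O(\varepsilon^{-1}\log(n/\varepsilon)).$$

From now on we work with this instance. Fix an optimal schedule $(S_i)$ for it, with $W_1\ge\dots\ge W_m$.

Guess the power of two $U$ with $\Phi^*\le U<2\Phi^*$. Let $L$ be the least integer with $2^L\ge4(d/\varepsilon)^{\lceil1/\rho\rceil}$, and put $H=U/2^L$. Then

$$d(2H)^\rho\le\varepsilon(\Phi^*)^\rho,\qquad \log_2k\le L=O(\log(1/\varepsilon)+\log\log(4n)).\tag{2}$$

A job is *small* if $w_j<H$, and *big* otherwise. A machine is *light* if $W_i<H$, and *heavy* otherwise. The heavy machines are $1,\dots,h$ for some $h\ge0$, which we also guess.

By (1), there are polynomially many guesses $(U,h)$. We try all of them and return the best schedule found, so the analysis may assume that the guess is correct.

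For each *level* $t=0,\dots,L$, define

$$M_t=2^tH,\qquad u_t=M_t/k .$$

## 3. Few combinations of size and label occur

For a heavy machine $i$, put

$$y_i=\ln W_i-\frac p{p-1}\ln s_i,\qquad\text{so that}\qquad f_i'(W_i)=p\,e^{(p-1)y_i}.$$

Its *label* is $\ell_i=\lfloor ky_i\rfloor$. The *price* of a label $\ell$ is $\pi_\ell=p\,e^{(p-1)\ell/k}$.

**Lemma 5 (exchange).** Let $i,i'$ be heavy machines. Let $A\subseteq S_i$ and $A'\subseteq S_{i'}$ satisfy $\Delta:=w(A)-w(A')>0$. Then

$$y_i-y_{i'}\le\frac{\Delta}{\rho W_i}+\ln\Big(1+\frac\Delta{W_{i'}}\Big).$$

*Proof.* The case $i=i'$ is trivial. Otherwise put $z=\Delta/W_i\le1$ and $z'=\Delta/W_{i'}$. For a positive function $g$ of $\omega\in(0,1)$, let

$$\mathcal M(g)=\Big(\int_0^1g(\omega)^{p-1}d\omega\Big)^{1/(p-1)}.$$

This mean is monotone in $g$ for either sign of $p-1$. We have

$$f_i(W_i)-f_i(W_i-\Delta)=\Delta f_i'(W_i)\,\mathcal M(1-z\omega)^{p-1},$$

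$$f_{i'}(W_{i'}+\Delta)-f_{i'}(W_{i'})=\Delta f_{i'}'(W_{i'})\,\mathcal M(1+z'\omega)^{p-1}.$$

Swapping $A$ and $A'$ does not improve the schedule. So the first quantity is at most the second if $p>1$, and at least the second if $p<1$. Raising to the power $1/(p-1)$ gives, in both cases,

$$e^{y_i}\mathcal M(1-z\omega)\le e^{y_{i'}}\mathcal M(1+z'\omega)\le e^{y_{i'}}(1+z').$$

Bernoulli's inequality gives $1-z\omega\ge(1-\omega)^z$. Hence

$$-\ln\mathcal M(1-z\omega)\le\frac{\ln(1+z(p-1))}{p-1}=\int_0^z\frac{d\zeta}{1+\zeta(p-1)}\le\frac z\rho .$$

Combining the last two displays proves the lemma. ∎

Taking $A=S_i$ and $A'=\emptyset$ gives $|y_i-y_{i'}|\le1/\rho+\ln(1+2^L)$ for all heavy $i,i'$. If $h\ge1$, then $y_1=\ln W_1\in[\ln H,\ln U]$. We can therefore compute an interval $\Lambda$ of $O(kL)$ integers that contains every label $\ell_i$.

**Lemma 6 (staircase).** Fix a level $t$. Consider the pairs $(x,\ell_i)$ such that

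* $W_i\ge M_t$,
* $x\in u_t\mathbb Z\cap[0,4M_t]$, and
* some nonempty $A\subseteq S_i$ satisfies $x\le w(A)\le x+6u_t$.

There are only $O(k)$ distinct such pairs.

*Proof.* Put $\gamma=1+1/\rho$. To each such $(i,A)$ associate the point

$$(a,b)=\big(w(A)/M_t,\;y_i-\gamma\,w(A)/M_t\big),$$

where $0<a\le5$.

For machines of load at least $M_t$, the bound in Lemma 5 is at most $\gamma\Delta/M_t$. Thus $a>a'$ implies $b\le b'$ for any two of our points. Taking $A'=\emptyset$ in Lemma 5 also shows that the values $y_i$ involved differ by at most $5\gamma$.

The points therefore lie in a box with sides $5$ and $10\gamma$. They can be ordered so that $a$ is nondecreasing and $b$ is nonincreasing. Such a sequence meets $O(k)$ cells of the grid with side $1/k$.

Finally, $x/u_t\in[ka-6,ka]$ and $\ell_i=\lfloor kb+\gamma ka\rfloor$. So each cell accounts for $O(1)$ pairs. ∎

## 4. Building schedules from labelled items

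An *item* is a set $A$ of jobs together with a *type* $(x,\ell,\mu)$. Here $x$ is its *nominal size*, $\ell\in\Lambda$ is its label, and $\mu\in\{0,1\}$. The item is *marked* if $\mu=1$.

A type is *legal at level $t$* if $x\in u_t\mathbb Z\cap[0,4M_t]$ and $(x,\mu)\ne(0,0)$. Each level has $O(k^2L)$ legal types.

A **plan** consists of an initial packing and an assembly. Both incur charges.

**Initial packing.** Choose a multiset $\mathcal B$ of at most $n$ legal level-0 types. Each must have $x<2H$, and must be marked exactly when $x<H$. Create two kinds of bins:

* For each member $(x,\ell,\mu)$ of $\mathcal B$, a bin with allowed loads $v\in[x,x+u_0)$ and charge $\pi_\ell(v-x)$.
* For each light machine $i$, a bin with allowed loads $v\in[0,H)$ and charge $f_i(v)$.

Partition the small jobs among the bins so that every load is allowed. All allowed loads are below $2H$. The bins of the first kind become the initial items. Those of the second kind are the contents of the light machines.

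**Assembly.** Go through the levels $t=0,\dots,L$. Every item must be legal at the current level. At level $t$, three operations are available.

* **Insert.** A job $j$ with $M_t\le w_j<2M_t$ becomes an item of type $(x,\ell,0)$, where $x=u_t\lfloor w_j/u_t\rfloor$ and $\ell\in\Lambda$ is arbitrary. The charge is $\pi_\ell(w_j-x)$.
* **Merge.** Two items of types $(x,\ell,\mu)$ and $(x',\ell,\mu')$, with $\mu+\mu'\le1$, are replaced by their union, of type $(x+x',\ell,\mu+\mu')$. There is no charge.
* **Close.** An item of type $(x,\ell,\mu)$ is removed and becomes the entire content of a heavy machine $i$. The charge is the worst value of $f_i(x+\xi)-\pi_\ell\xi$ over $\xi\in[0,6u_t]$. By convexity or concavity, this value is attained at an endpoint.

Each level $t<L$ ends with one further operation.

* **Advance.** Every item with $x/u_t$ odd has $x$ decreased by $u_t$, becomes marked, and is charged $\pi_\ell u_t$.

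Every big job must be inserted exactly once, every heavy machine must be closed exactly once, and no item may remain at the end.

The validity and the charge of an assembly depend on the initial packing only through $\mathcal B$.

**Lemma 7 (soundness).** Every item present at level $t$ satisfies $x\le w(A)\le x+6u_t$. The schedule produced by a plan has value $F$ at least as good as the plan's total charge. Both statements remain true if the bins contain fictitious jobs, provided their loads are allowed.

*Proof.* We claim that

$$0\le w(A)-x\le w(A)/k+\mu u_t .$$

This holds for initial items and inserted jobs. Merge preserves it because every term is additive. Advance preserves it because $\mu u_t+u_t\le u_{t+1}$.

Since $x\le4ku_t$, the claim gives $(1-1/k)(w(A)-x)\le5u_t$. Hence $w(A)-x\le6u_t$.

By induction, the charges paid in building an item sum to exactly $\pi_\ell(w(A)-x)$. Suppose the item is closed on machine $i$. Taking $\xi=w(A)-x$ in the definition of Close shows that $f_i(w(A))$ is at least as good as the sum of its building and closing charges. Light machines are charged their exact values. ∎

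Call a total charge $X$ **good** if $X\le e^{O(p\varepsilon)}F^*$ in the case $p>1$, or if $X\ge(1-O(\varepsilon))F^*$ in the case $p<1$.

**Lemma 8 (completeness).** There is a plan with good charge such that:

1. only $O(k)$ types occur at each level;
2. at most $2^{qL+1}$ items are present at any time;
3. the big jobs are inserted in a prescribed order of nondecreasing size, and the machines are closed in the order $h,h-1,\dots,1$.

*Proof.* We rebuild the optimal schedule. All items from machine $i$ get label $\ell_i$, and we merge only items from the same machine.

*Initial packing.* Light machines keep their jobs. Split the small jobs of each heavy machine greedily into sets with sizes in $[H,2H)$ and at most one nonempty remainder of size below $H$. These are the initial items. Their nominal sizes are their sizes rounded down to multiples of $u_0$.

*Assembly.* We maintain the following invariant at the start of level $t$:

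* the heavy machines not yet closed are those with $W_i\ge M_t$;
* the items of each such machine partition its jobs of size below $M_t$;
* these items have $x\le2M_t$, and at most one per machine is marked.

First insert all jobs with sizes in $[M_t,2M_t)$. Then, for each unclosed heavy machine with $W_i<2M_t$, merge all its items and close it. These merges are legal because nominal sizes never exceed true sizes. Both steps can be done in the orders required by property 3.

Now consider any remaining heavy machine. Call an item *odd* if $x/u_t$ is odd. Merge its odd items in disjoint pairs. If one odd item must be left over, proceed as follows:

* If there is an odd marked item, choose it as the leftover.
* If there is an even marked item, merge the leftover with it.
* If there is no marked item, keep the leftover as it is.

Each item takes part in at most one of these merges, so all nominal sizes are at most $4M_t=2M_{t+1}$. At most one item of the machine is now odd or marked. So Advance restores the invariant. Since $W_i\le U=M_L$, all machines are closed by the end of level $L$.

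*Properties 1 and 2.* Every item at level $t$ is a nonempty subset of some $S_i$ with $W_i\ge M_t$. Lemmas 6 and 7 give property 1.

Machine $i$ contributes at most $W_i/H+1\le2(W_i/H)^q$ initial items and inserted jobs. Summing and using (1) gives property 2.

*Charge.* Suppose machine $i$ is closed at level $t$, and let $\xi$ attain its closing charge. The total charge for this machine is

$$f_i(x+\xi)-\pi_{\ell_i}(x+\xi-W_i).$$

Write $x+\xi=(1+z)W_i$. Then $|z|\le6u_t/W_i\le6/k$. Also $\pi_{\ell_i}=f_i'(W_i)e^{-(p-1)\sigma}$ for some $\sigma\in[0,1/k)$. Since $W_if_i'(W_i)=pf_i(W_i)$, the total charge equals $\Gamma f_i(W_i)$, where

$$\Gamma=(1+z)^p-pz\,e^{-(p-1)\sigma}.$$

If $p\le1/\varepsilon$, then $k\ge\sqrt{p/\varepsilon}\ge p$. Taylor's theorem gives

$$(1+z)^p=1+pz+O(p|p-1|/k^2),\qquad e^{-(p-1)\sigma}=1+O(|p-1|/k).$$

The linear terms cancel, so $\Gamma=1+O(p|p-1|/k^2)=1+O(|p-1|\varepsilon)$.

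If $p>1/\varepsilon$, then $k=1/\varepsilon$, and $\Gamma\le e^{6p\varepsilon}+6p\varepsilon\le e^{12p\varepsilon}$.

In both cases, summing over the machines shows that the charge is good. ∎

## 5. The initial packing can be fractional

For a given $\mathcal B$, we replace the initial packing by a linear program.

Each bin gets its own acyclic network. The nodes are the integers in $[0,2H)$, with an arc $v\to v+a$ for each small job size $a$ whenever both ends are nodes. One unit of flow goes from node $0$ to the allowed loads of the bin. Flow ending at $v$ pays the bin's charge for load $v$. For each size $a$, the total flow on arcs of length $a$, over all bins, must equal the number of jobs of size $a$.

This *packing LP* has size polynomial in $n$ and $1/\varepsilon$. Every initial packing gives a feasible solution with the same charge.

A **relaxed plan** consists of $\mathcal B$, a solution of its packing LP, and an assembly.

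**Lemma 9.** A relaxed plan can be converted into a schedule in polynomial time. If its charge is good, the schedule approximates $\Phi^*$ within a factor $1+O(\varepsilon)$.

*Proof.* We use the standard vertex-counting argument, as in [LST]. Decompose the flows into polynomially many paths. Consider the LP whose variables are the weights of these paths, with one equation per bin and at most $d$ equations for the job sizes. Compute an optimal vertex.

If there are $B$ bins, this vertex has at most $B+d$ positive variables. Every bin uses at least one path, so at most $d$ bins use more than one. Call those bins *split*.

Fill each unsplit bin with real jobs according to its path. The size equations ensure that enough jobs exist. Fill each split bin with fictitious jobs according to the path of best charge among those it uses. The total charge does not get worse. Now run the assembly. By Lemma 7, the resulting assignment has value at least as good as the charge of the relaxed plan.

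The fictitious jobs form at most $d$ sets, each of size below $2H$ and each on one machine. The unused real small jobs have total size equal to the fractional load of the split bins, which is at most $2dH$. Delete the fictitious jobs and put the unused jobs on machine 1. By Lemma 4 and (2), this worsens $\Phi^\rho$ by at most $\varepsilon(\Phi^*)^\rho$. ∎

## 6. The algorithms

It remains to find a relaxed plan with good charge. We begin with three remarks.

**Large $p$.** For Theorem 2, replace $p$ by $\min\{p,\lceil\varepsilon^{-1}\log_2(2m)\rceil\}$ at the outset. This changes the norm by a factor of at most $2^\varepsilon$ and does not change $\kappa$.

**Precision.** All feasibility conditions are rational, and only the charges need to be approximated. Each elementary charge can be computed to additive error $\varepsilon/(2n(L+2))$ in time polynomial in $|I|$ and $1/\varepsilon$. A relaxed plan pays at most $2n(L+2)$ elementary charges, counted with their weights. The total error is therefore at most $\varepsilon\le\varepsilon F^*$, which preserves goodness. The final schedules are likewise compared using approximate values.

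**Removing $\log\log n$.** For $a\in\{1,2\}$,

$$kL^a=O\big(k\log^a(1/\varepsilon)+\log n\big).\tag{3}$$

Indeed, if $\log n\le\varepsilon^{-2}$, then $L=O(\log(1/\varepsilon))$. Otherwise $k\le\sqrt{\log n}$ and $L=O(\log\log n)$. By (3) and $xy\le x^2+y^2$, a running time of $2^{O(kL^a)}\operatorname{poly}(|I|,1/\varepsilon)$ is at most $2^{O(k\log^a(1/\varepsilon))}+|I|^{O(1)}$.

### Proof of Theorem 1

Here $p$ is fixed, so $k=O(\sqrt{1/\varepsilon})$. Let $Ck$ be the bound in Lemma 8(1).

Form a directed graph whose states record

* the current level,
* the number of big jobs inserted and the number of machines closed, in the orders of Lemma 8(3), and
* the current multiset of types, restricted to at most $Ck$ distinct types and at most $2^{qL+1}$ items.

The number of possible multisets is at most

$$\big(O(k^2L)\cdot2^{qL+1}\big)^{Ck}=2^{O(kL)}.$$

The arcs are the assembly operations, weighted by their charges. The graph is acyclic, because each operation either increases the level or one of the two counters, or keeps all three and reduces the number of items.

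Compute a best path from every state to the final state. For each start state whose multiset is a valid $\mathcal B$, also solve the packing LP. Choose the start state with the best combined charge.

By Lemma 8, this gives a relaxed plan with good charge, and Lemma 9 converts it into the required schedule. The running time is $2^{O(kL)}\operatorname{poly}(|I|,1/\varepsilon)$, and (3) completes the proof. ∎

### Proof of Theorem 2

For large $p$, the bound in Lemma 8(2) is too weak for the dynamic program. We use instead the following theorem of Lenstra and Kannan [Len, Kan]: a mixed integer linear program with $R$ integer variables can be solved in time $2^{O(R\log R)}$ times a polynomial in its encoding length.

For each level $t$, guess a set $\mathcal T_t$ of $O(k)$ legal types. Also guess a set $\mathcal R_t$ of $O(k)$ merge rules whose inputs and outputs lie in $\mathcal T_t$. There are $(kL)^{O(kL)}=2^{O(kL^2)}$ guesses in total. A rule $r$ that merges types $\tau,\tau'$ into $\tau''$ has the effect vector $a_r=\mathbf e_{\tau''}-\mathbf e_\tau-\mathbf e_{\tau'}$.

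**Integer variables.** Use nonnegative integer vectors $\mathrm{start}_t$, $\mathrm{ins}_t$, $\mathrm{cl}_t$ and $\mathrm{end}_t$, supported on $\mathcal T_t$. They count the items present at the start of level $t$, inserted during it, closed during it, and present at its end. For $r\in\mathcal R_t$, let the integer $z_{t,r}\ge0$ count the uses of rule $r$. Require

$$\mathrm{start}_t+\mathrm{ins}_t+\sum_{r\in\mathcal R_t}z_{t,r}a_r=\mathrm{cl}_t+\mathrm{end}_t.\tag{4}$$

Also require that $\mathrm{start}_0$ describes a valid $\mathcal B$, that $\mathrm{start}_{t+1}$ is the image of $\mathrm{end}_t$ under Advance, and that $\mathrm{end}_L=0$. All these constraints are linear.

**Continuous variables.** There are three groups.

* Assign each big job fractionally to the types with which it can be inserted. The totals must be the vectors $\mathrm{ins}_t$.
* Assign each heavy machine fractionally to pairs $(t,\tau)$. The totals must be the vectors $\mathrm{cl}_t$.
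* Include the packing LP, with a single flow of value $\mathrm{start}_0(\tau)$ for all bins of type $\tau$.

Minimize the total charge, which is a linear function. There are $O(kL)$ integer variables, so solving all the programs takes time $2^{O(kL^2)}\operatorname{poly}(|I|,1/\varepsilon)$.

**Every solution gives a relaxed plan of no larger charge.** Fix the integer variables. The two assignment problems are then transportation problems with integer supplies and demands, so we can replace their solutions by integral optimal ones. Divide each combined flow equally among its bins.

At level $t$, first perform the insertions. Next perform the merges, in increasing order of the *rank* $x/u_t+\mu$ of their output. Finally perform the closings. Rank is positive and additive under merging, so all merges producing a type precede all merges consuming it. By (4), the required items are always available.

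**Some guess has a solution with good charge.** Take the plan of Lemma 8, and let $\mathcal T_t$ be the set of types it uses at level $t$. We must show that $O(k)$ merge rules suffice. We use the argument of Eisenbrand and Shmonin [ES].

Fix $t$ with $D=|\mathcal T_t|\ge1$. Consider the nonnegative integer vectors $z$, indexed by all merge rules within $\mathcal T_t$, that have the same total effect $\sum_rz_ra_r$ as the plan. Each $a_r$ has coordinate sum $-1$, so there are finitely many such vectors. Choose the lexicographically smallest, and let $\sigma$ be the size of its support.

Distinct subsets $P,P'$ of the support have distinct sums of effect vectors. Otherwise both vectors $z\pm(\mathbf 1_P-\mathbf 1_{P'})$ would be admissible, and one would be lexicographically smaller than $z$.

Each such subset sum is a difference of two vectors in $\mathbb Z_{\ge0}^D$ with coordinate sums at most $2\sigma$. Therefore

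$$2^\sigma\le\binom{2\sigma+D}{D}^2\le\big(e(2\sigma/D+1)\big)^{2D},$$

which implies $\sigma=O(D)=O(k)$. Merges are free, so using this $z$ leaves the charge unchanged.

Lemma 9 and (3) complete the proof. ∎

## 7. Lower bounds

The auxiliary notation of this section is independent of Sections 2–6. We use two known results.

* Under ETH, 3SAT on formulas with $\nu$ variables and clauses in total has no $2^{o(\nu)}$-time algorithm [IPZ].
* Such a formula can be transformed in polynomial time into a 3-CNF formula with $N$ clauses, where $\nu\le N\le\nu\log^{O(1)}\nu$ and every variable occurs $O(1)$ times. Satisfiable formulas stay satisfiable. For unsatisfiable formulas, every assignment violates $\Omega(N)$ of the new clauses. This is Dinur's PCP theorem [Din] followed by the degree reduction of [PY].

Like [CTV], we combine Behrend's sum-of-squares idea [Beh] with a factorization of permutations. A related gap construction built on [CTV] appears in [MEC]. We give a short direct proof of the version we need.

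**Proposition 10.** From a 3SAT formula of size $\nu$, one can compute integers $m_0,T\le\nu\,2^{O(\sqrt{\log\nu})}$, with $m_0\ge\nu$ and $T\ge6$, that have the following property. For every $m\ge m_0$, one can construct in time $\operatorname{poly}(m)$ a set of $O(m)$ jobs with integer sizes totalling $mT$ such that, on $m$ identical machines:

* if the formula is satisfiable, some schedule has all loads equal to $T$;
* otherwise, every schedule has $\sum_i|W_i-T|=\Omega(\nu)$.

*Proof.* **Step 1: an orientation problem.** Start with the gap formula above. Introduce a 0/1 unknown for each literal, and two slack unknowns for each clause. Write the equation $x+\bar x=1$ for each variable, and $l_1+l_2+l_3+a+b=3$ for each clause.

Take two copies of the incidence multigraph of unknowns and equations, with all edge weights 1. If an unknown has $D$ occurrences, join its two copies by an edge of weight $D$, and give both copies *demand* $D$. The first copy of an equation has demand equal to its right side. The second has demand equal to its number of terms minus its right side.

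This graph has $\Theta(N)$ vertices, bounded weights, and maximum degree $\Delta=O(1)$. The total demand and the total weight both equal three times the number of occurrences. An orientation *satisfies* a vertex if the weight entering it equals its demand.

A satisfying assignment gives a solution of the equations, and hence an orientation that satisfies all vertices. For an unknown of value 1, direct its joining edge into its first copy, direct the first copy's other edges outward, and direct the second copy's other edges inward. For value 0, reverse all these edges.

Conversely, given an orientation, set an unknown to 1 exactly when its joining edge enters its first copy. If the first copy of an equation and all its neighbours are satisfied, the equation holds. Since degrees are bounded, an unsatisfiable formula forces $\Omega(N)$ unsatisfied vertices.

**Step 2: routing in a grid.** Let $r$ be the least integer such that $2^{r^2}$ is at least the number of vertices, and put $K=2^r$. Then $r=O(\sqrt{\log N})$ and $K^r=N2^{O(r)}$. Place the vertices at distinct points of $\{0,\dots,K-1\}^r$.

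Every permutation of this grid is a product of $2r-1$ permutations, each of which changes only one fixed coordinate. This is the classical Clos–Beneš argument [Ben]. Consider the lines parallel to the first axis, and for each point join its source line to its target line. The resulting bipartite multigraph is $K$-regular, so it has a proper $K$-edge-colouring. Move each point within its line to the slice given by its colour, route recursively within the slices, and finish within the lines.

Split the edges of our graph into $O(1)$ matchings. Extend each matching to a permutation and route it in unit steps. Every edge becomes a walk of length $O(rK)$ between its endpoints, and every grid point is visited $O(rK)$ times in total.

Replace an edge of weight $c$ with walk $z_0,\dots,z_g$ by a path of $g+1$ edges of weight $c$. We say that these edges are *located* at $z_0,\dots,z_g$. Give the new vertices demand $c$, and call the resulting graph $G$.

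A path whose internal vertices are satisfied is consistently directed, and every other path affects only two original vertices. So $G$ can be fully satisfied in the satisfiable case, and has $\Omega(N)$ unsatisfied vertices under every orientation otherwise. It has $m_0=O(NrK)$ vertices, and its total demand still equals its total weight. The edges at any vertex are located within a set $\{z,z+\mathbf e_i\}$.

**Step 3: unique sums.** Greedily colour the edges of $G$ with positive integers $\chi_e=O(r^2K)$, so that distinct edges at equal or adjacent locations have different colours. For an edge $e$ located at $z_e$, put

$$\phi(e)=(1,\;z_e,\;\|z_e\|^2,\;\chi_e,\chi_e^2,\dots,\chi_e^\Delta).$$

*Claim.* If a multiset $E'$ of edges satisfies $\sum_{e\in E'}\phi(e)=\sum_{e\ni v}\phi(e)$, then $E'$ is exactly the set of edges at $v$.

To prove this, let the edges at $v$ be located within $\{z,z+\mathbf e_i\}$. The function

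$$y\mapsto\|y-z\|^2-\langle y-z,\mathbf e_i\rangle$$

is linear in $(1,y,\|y\|^2)$. On integer points it is nonnegative, and it vanishes only at $z$ and $z+\mathbf e_i$. Its sum over the locations of $E'$ is zero, so all edges of $E'$ are located at these two points.

Moreover, $|E'|=\deg v\le\Delta$. By Newton's identities, the power sums determine the multiset of colours. At these two locations, colours identify edges. This proves the claim.

**Step 4: jobs.** Add $m-m_0$ isolated vertices of demand 0. For each edge $e$ of weight $c_e$, create a *plain* job with digit vector $(\phi(e),0)$ and a *weighted* job with digit vector $(\phi(e),c_e)$.

Read these vectors as mixed-radix integers, with the first digit most significant. The base of each position is $1$ plus $\Delta$ times the largest entry in that position. Thus adding at most $\Delta$ jobs causes no carries. The first digit has place value

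$$Q\le O(K)^r(rK)^{O(1)}=\nu\,2^{O(\sqrt{\log\nu})}.$$

Let $t_v<(\Delta+1)Q$ be the integer with digits $\big(\sum_{e\ni v}\phi(e),\,\operatorname{demand}(v)\big)$. Put $T=6(\Delta+1)Q$, and create an *anchor* job of size $T-t_v\ge5T/6$ for each vertex $v$. The job sizes total $mT$, because total demand equals total weight.

Suppose an orientation satisfies all vertices. Give the machine of $v$ its anchor, the weighted jobs of the edges entering $v$, and the plain jobs of the edges leaving $v$. Every load is then $T$.

Conversely, take any schedule. Call $v$ *exact* if its anchor lies on a machine of load $T$. That machine has no other anchor, and its remaining jobs sum to $t_v$. Each has size at least $Q$, so there are at most $\Delta$ of them and no carries occur. By the claim, they consist of one job for each edge at $v$. The weights of the weighted jobs among them sum to the demand of $v$.

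Direct an edge at an exact vertex $v$ into $v$ if and only if the machine of $v$ holds its weighted job. This is consistent when both endpoints are exact. Direct the other edges arbitrarily. All exact vertices are then satisfied, so in the unsatisfiable case $\Omega(\nu)$ vertices are not exact.

A machine whose only anchor belongs to an inexact vertex has $|W_i-T|\ge1$. A machine with $a\ge2$ anchors has $W_i-T\ge(5a/6-1)T\ge a$. Hence $\sum_i|W_i-T|=\Omega(\nu)$. ∎

### Proof of Theorem 3

In the satisfiable case, the optimum is $mT^p$. Put $\psi(z)=|(1+z)^p-1-pz|$. This function is convex on $[-1,\infty)$, and $\psi(0)=0$. The numbers $W_i-T$ are integers that sum to zero. So in the unsatisfiable case, every schedule is worse than $mT^p$ by the relative amount

$$\Big|\frac F{mT^p}-1\Big|=\frac1m\sum_i\psi\Big(\frac{W_i-T}T\Big)\ge\Omega\Big(\frac\nu m\Big)\min\{\psi(1/T),\psi(-1/T)\}.\tag{5}$$

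For fixed $p$, this is $\Omega(\nu/(mT^2))$. An approximation algorithm decides satisfiability once $\varepsilon$ is sufficiently small compared with the gap. In each part we choose such an $\varepsilon$ for which the excluded running time is $2^{o(\nu)}$, contradicting ETH.

**(a)** Take $m=m_0$ and $\varepsilon=\Theta(\nu^{-2}2^{-c\sqrt{\log\nu}})$, with $c$ large enough that $\varepsilon=o(\nu/(mT^2))$. Then $\varepsilon^{-1/2}2^{-c\sqrt{\log(1/\varepsilon)}}=o(\nu)$.

**(b)** Take $m=m_0$, and apply (5) with the exponent $p'=\min\{p,T\}\ge2$. For this exponent, Taylor's theorem gives $\psi(\pm1/T)=\Omega(p'^2/T^2)$ with an absolute constant. In the unsatisfiable case, the $p'$-th power mean of the numbers $W_i/T$ is therefore at least $1+\Omega(\nu p'/(mT^2))$.

Power means increase with the exponent, so the relative gap in the $\ell_p$ norm is at least

$$\nu^{-o(1)}\min\{p/\nu^2,\;1/\nu\}.$$

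Take $\varepsilon=\Theta(\nu^{-2(1+\eta)/(1+\alpha)})$ for a constant $\eta>0$. Then $\varepsilon/p=O(\nu^{-2-2\eta})$ and $\varepsilon=O(\nu^{-1-\eta})$, so $\varepsilon$ is negligible compared with the gap. For sufficiently small $\eta$, we have $\varepsilon^{-(1+\alpha)/2+\delta}=o(\nu)$.

**(c)** Take $\varepsilon=\Theta(\nu^{-(1+\eta)/(1-\theta)})$ for a constant $\eta>0$, and $m=\lceil\varepsilon^{-\theta}\rceil$. Since $\theta>1/2$, we have $m\ge m_0$ for large $\nu$. Also $\varepsilon m=O(\nu^{-1-\eta})=o(\nu/T^2)$, so $\varepsilon$ is negligible compared with the gap. For sufficiently small $\eta$, we have $\varepsilon^{-(1-\theta)+\delta}=o(\nu)$. ∎

## References

* [BDJR] S. Berndt, M. A. Deppert, K. Jansen, L. Rohwedder. Load balancing: the long road from theory to practice. ALENEX 2022; arXiv:2107.13638.
* [Beh] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32 (1946).
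* [Ben] V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic.* Academic Press, 1965.
* [CJZ] L. Chen, K. Jansen, G. Zhang. On the optimality of approximation schemes for the classical scheduling problem. SODA 2014.
* [CTV] L. Chen, L. Tao, J. Verschae. Tight running times for minimum $\ell_q$-norm load balancing: beyond exponential dependencies on $1/\epsilon$. SODA 2022; *Math. Oper. Res.*, doi:10.1287/moor.2023.0231; arXiv:2107.06261.
* [Din] I. Dinur. The PCP theorem by gap amplification. *J. ACM* 54 (2007).
* [EL] L. Epstein, A. Levin. An efficient polynomial time approximation scheme for load balancing on uniformly related machines. *Math. Program.* 147 (2014); arXiv:1202.4072.
* [ES] F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34 (2006).
* [IPZ] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63 (2001).
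* [J] K. Jansen. An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761, 2026.
* [JKV] K. Jansen, K.-M. Klein, J. Verschae. Closing the gap for makespan scheduling via sparsification techniques. *Math. Oper. Res.* 45 (2020).
* [Kan] R. Kannan. Minkowski's convex body theorem and integer programming. *Math. Oper. Res.* 12 (1987).
* [KL] I. Kones, A. Levin. A unified framework for designing EPTAS for load balancing on parallel machines. *Algorithmica* 81 (2019); arXiv:1802.09828.
* [Len] H. W. Lenstra Jr. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8 (1983).
* [LST] J. K. Lenstra, D. B. Shmoys, É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Math. Program.* 46 (1990).
* [MEC] *The approximation complexity of minimum-entropy and concave-cost couplings.* arXiv:2612.12535, 2026.
* [PY] C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. Syst. Sci.* 43 (1991).
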